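\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\vhat}{\hat v}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Transparency and False Recommendations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A platform commits to a recommendation policy, and consumers can check its advice at privately known costs. Gao and Ma (2026) determine when costlier verification leads to more false recommendations and when it leads to fewer. We give a simpler, self-contained proof of their result, for general shifts in the cost distribution and any margin on the safe product. The elasticity of the platform's rent with respect to the cost parameter is a product of three factors. Up to a common positive multiple, the three terms in their criterion are the logarithmic derivatives of these factors. The same identity signs the response to finite changes in costs, with no second-order condition.
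\end{abstract}

\section{Introduction}\label{sec:introduction}

A platform that earns more from some products than from others has a reason to recommend them even when they are bad. Consumers restrain it by checking its advice, so one might expect cheaper checking to produce better advice. \citet{GaoMa2026} show that this can fail when the platform commits to its policy. Their main result, the opacity comparative static (their Proposition~5), is a three-term expression whose sign determines how the platform's standard responds to the cost of verification.

This paper gives a simpler proof of that result. The original proof differentiates the platform's first-order condition with respect to the cost parameter. That requires the response of the cost density and of its failure rate to the technology. These are computed in a separate lemma from the second derivatives of the quantile function, and the criterion appears after substitution and cancellation.

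We take the logarithm of the platform's rent and differentiate in the opposite order. The rent is the mass of false recommendations times the margin on each, so the mass drops out of the logarithmic derivative with respect to costs. What remains is a product of three factors: the growth rate of the marginal consumer's cost, the elasticity of blind acceptance, and the ratio of gross to net margin. Higher costs move the platform toward policies at which this product is larger. One use of the product rule then gives the three terms of the criterion, one for each factor. The response of the density to the technology is never computed.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:commitment} proves the comparative static and its two corollaries, Section~\ref{sec:finite} drops the regularity condition, and Section~\ref{sec:conclusion} concludes. The Appendix contains the short reduction to threshold policies. No result of Gao and Ma is assumed.

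\paragraph{Related literature}

The model, the elasticities, and the formulas in Proposition~\ref{prop:cs} and its corollaries are due to \citet{GaoMa2026}, whose proof is the only earlier one we know of. Three ingredients that we rederive also appear in their paper: the optimality of thresholds, the first derivative of the acceptance share with respect to costs, and the product form of the rent. They use the last of these in their Section~5, to compare commitment with its absence. Their model belongs to the literature on persuasion \citep{KamenicaGentzkow2011} in which receivers can buy further information \citep{MatyskovaMontes2023,LukyanovSafaryan2025}.

Our tools are standard in monotone comparative statics \citep{Topkis1978,MilgromShannon1994}. Taking the logarithm of a monopolist's profit, so that one factor leaves the cross-partial derivative, is a familiar device; see \citet{MilgromShannon1994} and \citet{Amir2005}. Section~\ref{sec:finite} uses the usual revealed-preference inequality, in the form given by \citet{Border2000}, and obtains strictness from first-order conditions as in \citet{EdlinShannon1998}. What we add is the observation that Gao and Ma's criterion is the slope of a single elasticity, together with the proof that this makes possible.

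\section{Model}\label{sec:model}

We use the model and notation of \citet{GaoMa2026}. A platform recommends either a safe product, which consumers always adopt, or a risky product, whose quality $v\sim G$ only the platform observes. Profit is measured in units of the margin on the risky product. Adoption of the risky product thus pays the platform $1$, and adoption of the safe product pays $\gamma\in[0,1)$. We call the risky product \emph{good} if $v\ge0$ and \emph{bad} otherwise.

\begin{assumption}\label{ass:G}
$G$ has support $[\underline v,\bar v]$, where $\underline v<0<\bar v$, and a density $g$ that is positive and continuous except possibly at $0$.
\end{assumption}

\paragraph{Verification costs}

A consumer who is recommended the risky product can accept it and get $v$, reject it and get $0$, or pay a private cost $x\sim F_c$ to learn $v$ before deciding. The parameter $c>0$ is called \emph{opacity}.

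\begin{assumption}\label{ass:F}
Each $F_c$ is an atomless distribution on $[0,\infty)$. Near every $(x,c)$ with $0<F_c(x)<1$, the function $F_c(x)$ is $C^2$ in $(x,c)$, with density $f_c(x)>0$ and $\partial F_c(x)/\partial c<0$.
\end{assumption}

By the implicit function theorem, the cost $\kappa(c,q)=F_c^{-1}(q)$ at quantile $q\in(0,1)$ is $C^2$. The \emph{cost-growth profile} and its slope are
\[
e(c,q)=\frac{\partial\ln\kappa(c,q)}{\partial\ln c}>0,
\qquad
e'(c,q)=\frac{\partial e(c,q)}{\partial q}.
\]

\paragraph{Policies and responses}

The platform commits to a measurable probability $\pi(v)$ of recommending the risky product. Let $\mu$ and $a$ be the expectations of $v$ and of $\max\{-v,0\}$ given that recommendation; $a$ is the \emph{posterior downside}. Accepting yields $\mu$, verifying yields $\mu+a-x$, and rejecting yields $0$. If $\mu<0$, nobody adopts a bad product. If $\mu\ge0$, a share
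\[
S(c,a)=1-F_c(a)
\]
of consumers accept blindly, while the others verify and adopt only good products.\footnote{Consumers who are indifferent between accepting and rejecting accept. Any other rule can only lower the profit from policies with $\mu=0$. This does not affect Proposition~\ref{prop:cs}, which concerns optima with $\mu>0$.}

\section{Optimal Standards under Commitment}\label{sec:commitment}

\subsection{The Platform's Rent}

A \emph{threshold} $\vhat\in[\underline v,0]$ recommends the risky product exactly when $v\ge\vhat$. Its mass of false recommendations, its total mass of risky recommendations, and its downside are
\begin{equation}\label{eq:BLa}
B=G(0)-G(\vhat),\qquad L=1-G(\vhat),\qquad a=\frac1L\int_{\vhat}^0|v|\,\dd G(v).
\end{equation}
None of these depends on $c$. Let $\vhat_0<0$ be the lowest threshold with $\mu\ge0$; every higher threshold has $\mu>0$. The truthful threshold $\vhat=0$ earns $\Pi_0=1-G(0)+\gamma G(0)$. Each false recommendation earns $S$ in place of $\gamma$, so a threshold $\vhat\in[\vhat_0,0]$ earns $\Pi_0$ plus the \emph{rent}
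\[
R(\vhat,c)=B\,\bigl(S(c,a)-\gamma\bigr).
\]

\begin{lemma}[Thresholds suffice]\label{lem:threshold}
The rent is continuous in $(\vhat,c)$, and its maximum over $\vhat\in[\vhat_0,0]$ is positive. Every maximizer is optimal among all policies.
\end{lemma}

\begin{proof}
The argument is in the Appendix.
\end{proof}

We call these maximizers the \emph{optimal thresholds}. At each of them, $B>0$ and $S>\gamma$.

\subsection{Elasticities}

The \emph{verification region} consists of the thresholds $\vhat\in(\vhat_0,0)$ with $0<S<1$. On it, the \emph{defection elasticity} and its own elasticity are
\[
\psi=-\frac{\partial\ln S}{\partial\ln a}=\frac{a f_c(a)}{S},
\qquad
\Lambda=\frac{\partial\ln\psi}{\partial\ln a}.
\]
For $\vhat<0$, differentiating \eqref{eq:BLa} gives $\dd a/\dd\vhat=-g(\vhat)(|\vhat|-a)/L$. This is negative because $a\le|\vhat|B/L<|\vhat|$. We can therefore treat $\ln a$ as the platform's choice variable, and the \emph{dilution elasticity} is
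\[
\eta=\frac{\dd\ln B}{\dd\ln a}=\frac{aL}{B\,(|\vhat|-a)}>0 .
\]
The last expression is $C^1$, so $\ln B$ is a $C^2$ function of $\ln a$. Gao and Ma state their regularity condition in terms of
\[
\Phi(\vhat,c)=\frac{\psi}{\eta}-1+\frac{\gamma}{S}.
\]

\subsection{Opacity and the Optimal Threshold}

From here on, $e$ and $e'$ are evaluated at the quantile $q=F_c(a)$ of the marginal consumer.

\begin{proposition}[Opacity comparative static; Gao and Ma]\label{prop:cs}
Suppose that, at a given $c$, the optimal threshold $\vhat^*$ is unique, lies in the verification region, and satisfies $\partial\Phi/\partial\vhat<0$. Then the optimal threshold is a $C^1$ function of opacity near $c$, and
\begin{equation}\label{eq:main}
\sign\frac{\dd\vhat^*}{\dd c}
=-\sign\left[e\left(\Lambda+\frac{\gamma\eta}{S}\right)+e'\,\psi S\right],
\end{equation}
where the bracket is evaluated at $(\vhat^*,c)$.
\end{proposition}

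\begin{proof}
Put $t=\ln a$ and $\theta=\ln c$, and let subscripts $t$ and $\theta$ denote partial derivatives. Wherever $\gamma<S<1$, and in particular near the optimum, the log rent
\[
U(t,\theta)=\ln B+\ln(S-\gamma)
\]
is $C^2$. Let $\rho=-S_t/(S-\gamma)=\psi S/(S-\gamma)>0$. Differentiating the identity $S(c,\kappa(c,q))=1-q$ in $\theta$ at fixed $q$ gives $S_\theta=-eS_t$. Since $B$ does not depend on $\theta$,
\begin{equation}\label{eq:first}
U_t=\eta-\rho,
\qquad
U_\theta=e\rho=e\cdot\psi\cdot\frac{S}{S-\gamma}.
\end{equation}
The marginal quantile $q=1-S$ has $q_t=\psi S$. The logarithmic derivatives in $t$ of the three factors of $U_\theta$ are therefore $e'\psi S/e$, $\Lambda$, and $\rho-\psi=\gamma\rho/S$. Adding them and multiplying by $e\rho$ gives
\begin{equation}\label{eq:cross}
U_{t\theta}=U_{\theta t}=\rho\,T,
\qquad\text{where}\quad
T=e\left(\Lambda+\frac{\gamma\rho}{S}\right)+e'\,\psi S .
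\end{equation}
At the optimum $U_t=0$, so $\rho=\eta$ and $T$ is the bracket in \eqref{eq:main}.

It remains to apply the implicit function theorem. By \eqref{eq:first},
\begin{equation}\label{eq:Phi}
\Phi=-\frac{S-\gamma}{\eta S}\,U_t .
\end{equation}
As $\dd t/\dd\vhat<0$, the hypothesis $\partial\Phi/\partial\vhat<0$ says that $U_{tt}<0$ at the optimum. The nearby solutions of $U_t=0$ thus form a $C^1$ curve $t^*(\theta)$, with
\begin{equation}\label{eq:slope}
\frac{\dd t^*}{\dd\theta}=\frac{\eta}{|U_{tt}|}\,T .
\end{equation}
Since $R$ is continuous and $\vhat^*$ is its only maximizer on a compact interval, the optimal thresholds for nearby $c$ are close to $\vhat^*$, and hence lie on this curve. Finally, $\dd\vhat/\dd t<0$ turns \eqref{eq:slope} into \eqref{eq:main}.
\end{proof}

\begin{remark}[Regularity]\label{rem:reg}
Gao and Ma consider an optimum in the verification region, assume that $\Phi$ is strictly decreasing in $\vhat$, and use $\partial\Phi/\partial\vhat<0$ in their proof. Their assumption implies the uniqueness that we require. Where $\gamma<S<1$, \eqref{eq:Phi} shows that $\partial R/\partial\vhat$ has the sign of $\Phi$. At lower thresholds $R\le0$, and at higher ones $R=(1-\gamma)B$ is strictly decreasing.
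\end{remark}

The quantity $U_\theta$ is the percentage by which a policy's rent grows when opacity rises by one percent. Equation~\eqref{eq:cross} says that $T>0$ exactly when slightly laxer policies gain more, to first order, in this proportional sense. The two corollaries that Gao and Ma draw from their result follow at once.

\begin{corollary}[Proportional costs]\label{cor:proportional}
Under the hypotheses of Proposition~\ref{prop:cs}, if $\kappa(c,q)=c\,\varphi(q)$, then $\dd\vhat^*/\dd c<0$ if and only if $\Lambda>-\gamma\eta/S$.
\end{corollary}

\begin{proof}
Here $e=1$ and $e'=0$.
\end{proof}

\begin{corollary}[Comparing technologies]\label{cor:compare}
Let two cost families, with profiles $e_1$ and $e_2$, coincide at $c$ and satisfy the hypotheses of Proposition~\ref{prop:cs} there. Then $\dd B(\vhat^*)/\dd c$ is smaller under the first family if and only if
\[
(e_1-e_2)\left(\Lambda+\frac{\gamma\eta}{S}\right)+(e_1'-e_2')\,\psi S<0 .
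\]
\end{corollary}

\begin{proof}
By \eqref{eq:slope}, $\dd\ln B(\vhat^*)/\dd\theta=\eta^2\,T/|U_{tt}|$. The optimum and the values of $B$, $\eta$, $U_{tt}$, $S$, $\psi$ and $\Lambda$ depend only on $G$, $\gamma$ and the common distribution $F_c$.
\end{proof}

\subsubsection{Examples}

In applications it is often easier to inspect $U_\theta$ than to evaluate $T$. Both examples take $\gamma=0$, so that $U_\theta=e\psi$, and concern optima that satisfy the hypotheses of Proposition~\ref{prop:cs}.

\begin{example}[Proportional shifts]
Here $U_\theta=\psi$. In Gao and Ma's exponential, Pareto and log-Pareto families, $\psi$ equals $a/c$, a constant, and $\nu/(1+\ln(a/c))$ with $\nu>0$. Its slope in $a$ is positive, zero and negative, respectively. These are also the signs of the effect of opacity on false recommendations.
\end{example}

\begin{example}[Additive shifts]
If $\kappa(c,q)=c+\varphi(q)$, then $e=c/a$ and $U_\theta=c\,f_c(a)/S$. The effect of opacity on false recommendations has the sign of the slope of the ordinary hazard rate at the marginal consumer.
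\end{example}

\section{Standards without Regularity}\label{sec:finite}

Identity \eqref{eq:cross} holds wherever $\gamma<S<1$, and the function $T(a,c)$ that it defines does not involve $G$. Integrating the identity compares optima that need not be unique or satisfy a strict second-order condition.

\begin{proposition}[Finite changes in opacity]\label{prop:finite}
Let $c_1<c_2$, and let $\vhat_i$ be any optimal threshold at $c_i$, with downside $a_i$. Suppose that $\gamma<S<1$ on the possibly degenerate rectangle $K$ with opposite corners $(a_1,c_1)$ and $(a_2,c_2)$. If $T>0$ on $K$, then $\vhat_2\le\vhat_1$. If $T<0$ on $K$, then $\vhat_2\ge\vhat_1$. In either case the inequality is strict unless $\vhat_1=\vhat_2=\vhat_0$.
\end{proposition}

\begin{proof}
Write $t_i=\ln a_i$ and $\theta_i=\ln c_i$. Adding the inequalities $U(t_2,\theta_2)\ge U(t_1,\theta_2)$ and $U(t_1,\theta_1)\ge U(t_2,\theta_1)$, and using \eqref{eq:cross}, gives
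\[
\int_{\theta_1}^{\theta_2}\!\int_{t_1}^{t_2}\rho\,T\,\dd t\,\dd\theta\ge0 .
\]
Hence $t_2-t_1$ is zero or has the sign of $T$. If $\vhat_1=\vhat_2>\vhat_0$, the optimum is interior, so $U_t(t_1,\cdot)$ vanishes at both $\theta_1$ and $\theta_2$. This is impossible, because its derivative $\rho T$ has no zero between them.
\end{proof}

Suppose that the optimum at $c$ is unique, lies in the verification region, and has $T\ne0$. By continuity, Proposition~\ref{prop:finite} then applies to every small change in $c$. The threshold therefore moves strictly in the direction given by \eqref{eq:main}, even if $\partial\Phi/\partial\vhat=0$.

\section{Discussion and Conclusion}\label{sec:conclusion}

\paragraph{Scope}
We have reproved Gao and Ma's comparative static under commitment, together with its corollaries. Their welfare decomposition, which takes $\dd\vhat^*/\dd c$ as an input, and their analysis without commitment are separate results that we do not revisit.

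\paragraph{Conclusion}
Opacity raises the rent from every policy that some consumers verify and others accept. The platform moves toward the policies whose rent rises most in proportion, and these can be either laxer or stricter than its current one. The proportional gain is $e\psi S/(S-\gamma)$, and Gao and Ma's criterion is the sign of its slope in the posterior downside. The distribution of quality affects that sign only by determining where the slope is measured.

\appendix

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
By Assumption~\ref{ass:F}, $F_c(x)$ is jointly continuous where $0<F_c(x)<1$. Monotonicity in $x$ extends this to all points, since each $F_c$ takes every value in $(0,1)$. Hence $R$ is continuous. It is positive for $\vhat$ just below $0$, because $B>0$ there and $S\to1>\gamma$ as $\vhat\uparrow0$.

Now take any policy $\pi$. If it almost never recommends the risky product, or if $\mu<0$, then no bad product is adopted and $\pi$ earns at most $\Pi_0$. Otherwise, let $\vhat\le0$ be the threshold that recommends the same mass of bad products as $\pi$. Because the masses are equal,
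\[
\int_{v<0}|v|\,\bigl(\pi(v)-\one_{v\ge\vhat}\bigr)\,\dd G(v)
=\int_{v<0}(v-\vhat)\bigl(\one_{v\ge\vhat}-\pi(v)\bigr)\,\dd G(v)\ge0,
\]
the last integrand being nonnegative. The threshold thus carries no more total downside than $\pi$, and it recommends every good product. So it also has $\mu\ge0$, which means $\vhat\ge\vhat_0$, and its posterior downside is weakly smaller. On good products it earns the maximum possible. On bad products it makes as many recommendations as $\pi$, and a weakly larger share of consumers accept them. Hence $\pi$ earns at most $\Pi_0+R(\vhat,c)$.
\end{proof}

\end{document}
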